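\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newcommand{\ooea}{$(1+1)$-EA}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\Ent}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hmin}{h_{\min}}
\newcommand{\hup}{h_{\uparrow}}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator*{\avg}{avg}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[The exact threshold for hillclimbing on monotone functions]{The Exact Mutation Threshold for Hillclimbing on Monotone Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $(1+1)$-Evolutionary Algorithm with mutation rate $c/n$ optimizes every strictly monotone function on $\{0,1\}^n$ quickly if $c$ is small, and needs exponential time on some of them if $c$ is large. Finding the critical value of $c$ has been an open problem since 2010. It was known to lie between $1+\eps$ and $2.13\ldots$.

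We show that the critical value is $c_*=1.588\ldots$, a constant given by an explicit boundary value problem. For $c<c_*$ the expected runtime is $O(n\log n)$ on every monotone function, which improves the known bound even for $c=1$. For $c>c_*$ there are monotone functions with exponential runtime. The upper bound is a lossless form of the entropy compression argument of Lengler, Martinsson and Steger. The lower bound uses a random codebook to show that entropy is the only obstacle to making a monotone function hard. One lemma, a list of inequalities in one variable, is verified numerically.
\end{abstract}

\maketitle

\section{Introduction}

One would expect a hillclimber to succeed on a function for which every step towards the optimum is an improvement. Whether it does can depend on the constant in its step size. The standard example is the \emph{$(1+1)$-Evolutionary Algorithm}, or \ooea, which maximizes a function $f:\{0,1\}^n\to\mathbb R$ as follows. It keeps one search point, initially uniformly random. In each round it flips every bit of this point independently with probability $c/n$, and moves to the resulting \emph{offspring} unless this decreases $f$. The \emph{runtime} is the number of rounds until the maximum is found. We call $f$ \emph{monotone} if changing a zero into a one always strictly increases $f$.

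Doerr, Jansen, Sudholt, Winzen and Zarges~\cite{DJSWZ10,DJSWZ13} discovered that the runtime is $O(n\log n)$ on all monotone functions if $c<1$, but can be exponential if $c\ge16$. They asked for the largest constant for which it is always polynomial, and for its order of magnitude at $c=1$, where a model of Jansen~\cite{Jansen} gives $O(n^{3/2})$. Lengler and Steger~\cite{LS} constructed the functions now called \textsc{HotTopic}, which are hard precisely for $c>2.13\ldots$~\cite{Lengler}. In the other direction, Lengler, Martinsson and Steger~\cite{LMS} adapted Moser's entropy compression method~\cite{Moser} to prove a bound of $O(n\log^2n)$ for $c\le1+\eps$, with a small unspecified $\eps>0$. The critical value is still listed as open in the recent paper~\cite{HLR}.

More is known when the function changes from round to round. For linear functions with fresh random weights the threshold is the root $1.5936\ldots$ of $(2-c)e^c=2$~\cite{LSch,HLR}. If the function may be chosen depending on the current search point, then $c=1$ already allows runtime $\Theta(n^{3/2})$~\cite{KLLS}.

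We answer both questions of Doerr et al. Consider the following problem for a number $\lambda$ and two functions $h,b$ on $[0,1]$:
\begin{equation}\label{eq:bvp}
\begin{gathered}
h'=\lambda\Big(\frac{h}{1+b}-1\Big),\qquad b'=h'-\lambda h,\\
b(0)=1+h(0),\qquad b(1)=0,\qquad e^{\lambda+h(1)}=h(0)^2e^{h(0)}.
\end{gathered}
\end{equation}
It has a solution with $h(1)\approx2.256$ and $\lambda=1.588\ldots$. We define $c_*$ to be this value of $\lambda$.

\begin{theorem}\label{thm:main}
Let $c>0$ be a constant.
\begin{enumerate}[label=(\alph*)]
\item If $c<c_*$, then the \ooea{} has expected runtime $O(n\log n)$, uniformly over all monotone functions and all initial search points.
\item If $c>c_*$, then there is $\gamma>0$ such that for all large $n$ some monotone function has runtime at least $e^{\gamma n}$ with probability at least $1-e^{-\gamma n}$.
\end{enumerate}
\end{theorem}

The bound in (a) is optimal, since every initial zero must be flipped at least once~\cite{DJW}. Note that $c_*<1.5936$, so a fixed monotone function can be slightly harder than any linear function with fresh random weights. We do not decide the case $c=c_*$.

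One step of the proof is numerical. Lemma~\ref{lem:num} asserts that the solution of~\eqref{eq:bvp} exists and satisfies a list of inequalities, none of which involves $n$ or $f$. The appendix reduces them to inequalities in one variable and checks these, with room to spare, by ordinary numerical integration (not by interval arithmetic). Everything else is deduced from that lemma.

Here is where the constant comes from. Near the optimum, a typical update removes one zero and creates some new ones. Rank the positions from $0$ (lightest) to $1$ (heaviest) by the damage that a zero does there. A zero of rank $r$ can only be replaced by lighter ones. If all such replacements are accepted, then it disappears at a rate proportional to $e^{cr}$ and leaves $cr$ new zeros on average. So if the ranks of the zeros have density $\varrho$, their number grows at a rate proportional to
\[
G_c(\varrho)=\int_0^1\varrho(r)e^{cr}(cr-1)\,dr.
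\]
A hard function would like to give the zeros high ranks. But a non-uniform $\varrho$ amounts to information about where the zeros are, and the updates must supply this information as fast as they destroy it. The constant $c_*$ is the point at which a density can both keep up the number of zeros and pay for itself. The critical density is proportional to $e^h$, and~\eqref{eq:bvp} is its Euler--Lagrange equation.

For (a) we follow~\cite{LMS} in comparing the entropy of an update with the length of a backward encoding. To reach $c_*$, the encoding must lose nothing at the critical density, although for a general $f$ all ranks may change with every flipped bit. We choose weights whose sum telescopes, and we pay for inconsistent ranks with the rejections that they force. For (b) we show that a static function can convert information into any other form without loss, by the random coding method of rate distortion theory~\cite{CT}. A clock built from the levels of~\cite{LS} keeps supplying fresh codebooks.

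\section{Preliminaries: the critical density and single updates}

We write $\lambda=c_*$ throughout. Logarithms are natural, $z_+=\max(z,0)$ and $z_-=(-z)_+$. An average over the empty set is $0$. Functions on $[0,1]$ written without an argument are evaluated at $r$, or at the variable of integration.

\subsection{The critical density}
For the solution of~\eqref{eq:bvp} let
\[
\theta=\log\int_0^1e^h,\qquad \rho=e^{h-\theta},\qquad \omega=1/\rho,\qquad H(r)=\int_0^rh.
\]
Differentiation gives $(\rho e^{\lambda r}b)'=-\lambda\rho e^{\lambda r}$ and $(\rho e^{\lambda r}(hb+1-b))'=\lambda\rho e^{\lambda r}(1-b)$. With the boundary conditions we obtain
\begin{gather}
b=1+h-\lambda H,\qquad \rho(r)e^{\lambda r}b(r)=\lambda\int_r^1\rho(t)e^{\lambda t}\,dt,\label{eq:EL}\\
\int_0^1\rho e^{\lambda r}(1-\lambda r)\,dr=\int_0^1\rho e^{\lambda r}(1-b)\,dr=0.\label{eq:zero}
\end{gather}
In particular $b\ge0$. With $v=h/(1+b)$ we also have
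\begin{equation}\label{eq:convex}
h''=\lambda^2\,\frac{2v-1+bv^2}{1+b}\ge\lambda^2(2v-1)=\lambda^2+2\lambda h'.
\end{equation}
Since $h'(0)>-\lambda/2$ by (N1) below, $h$ is convex. Let $\hmin=h(r_1)$ be its minimum, where $r_1\approx0.61$. Put $\hat h=h-\hmin$, and let $\hup$ equal $0$ on $[0,r_1]$ and $\hat h$ on $[r_1,1]$. We also need a flattened version $\rho_1\le\rho$ of $\rho$, defined by $\rho_1(0)=\rho(0)$ and $\rho_1'/\rho_1=\min(h',1.2)$. Let $p=\rho_1/\rho$.

For $d\ge0$ define
\[
w_d=\frac{(\lambda r)^d}{d!},\qquad
\kappa_d=\lambda\int_0^1(1-v)^de^{\lambda rv}\,dv=\sum_{k\ge1}\frac{d!\,\lambda^kr^{k-1}}{(d+k)!}.
\]
The $\kappa_d$ decrease with $d$, and
\begin{equation}\label{eq:kappa}
\kappa_{d-1}=\frac\lambda d(1+r\kappa_d),\qquad \beta:=\sum_{d\ge1}w_d\kappa_d=\lambda e^{\lambda r}-\kappa_0 .
\end{equation}
As $\kappa_0'/\kappa_0\ge\lambda/2$, the function $\rho_1\kappa_0$ is increasing. The following quantities will arise in Section~\ref{sec:code}:
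\begin{align*}
\bar\Delta&=\min(0.1,\,0.036/r),\qquad \bar\sigma=1.115\,e^{\bar\Delta},\qquad \Gamma=\frac{\beta}{1-\kappa_2(\bar\sigma-r)},\\
\eta&=r\,(h')_-+r\kappa_2\big(\hat h(1)+\bar\Delta\big),\qquad \zeta=0.47/\rho,\\
T_d&=\lambda(\hmin-0.1)(1+r\kappa_d)-\kappa_d\big(h+0.8+\log(1+r\kappa_{d+1})\big),\\
K(r,\sigma)&=-\frac{\rho_1\beta}{\kappa_1}\log\big(1+\kappa_1(r-\sigma)\big)\qquad(0\le\sigma\le1.115),\\
\mu&=\frac{K_{r\sigma}(r,r)}{2(1+r\kappa_1/3)}-7.5(\rho-\rho_1).
\end{align*}
Subscripts of $K$ denote partial derivatives.

\begin{lemma}\label{lem:num}
Problem~\eqref{eq:bvp} has a solution with $1.588<\lambda<1.589$ for which the following hold on $[0,1]$.
\begin{enumerate}[label=\textup{(N\arabic*)}]
\item $\omega\le1.115$, $\theta>2$, $1.94<h\le h(1)<2.27$, $h'(0)>-\lambda/2$ and $\min(h',1.2)\le1.4r$.
\item Every $A\subseteq[0,1]$ of measure $r$ satisfies $\int_Ah-H(r)\le0.99\,r\bar\Delta(r)$.
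\item $1+\kappa_1(r-1.115)>0.1$. For $d\ge2$ and $0\le s\le1.24$, the function $r\mapsto1+\kappa_d(r)(r-s)$ is positive and its logarithmic derivative lies in $[0,1]$.
\item $\eta\cdot\big(\rho+0.185(1-r)(\kappa_0-\lambda)\big)\le0.37$ and $0.37w_2\le0.39\rho$.
\item $T_1\ge1.2r+0.15\lambda r+\zeta\lambda/2$, $\;T_2\ge0.7+1.4r+\zeta\lambda/3$, and $T_d\ge1+1.4r+\zeta\lambda/4$ for $d\ge3$.
\item $\Gamma\cdot(\hup(1)-\hup(r))/(1-r)\le2.4\,r\kappa_0$.
\item $K_{r\sigma}(r,\sigma)\ge K_{r\sigma}(r,r)/(1+\kappa_1(r-\sigma)_+)$ and $K_\sigma(1,\sigma)\le4\rho(1)^2$. Moreover $\mu>0$ and $\int_0^1\rho'^2/\mu\le1/2$.
\end{enumerate}
\end{lemma}

\subsection{Ranks}
Until the end of Section~\ref{sec:entropy} we fix $c<\lambda$ and assume that $n$ is large. Let
\[
q=\frac{c}{n-c},\qquad M=\frac\lambda q,
\]
so that $n/M\to c/\lambda<1$. We identify a search point with its \emph{set of zeros} $x\subseteq[n]$, and we write $+$ and $-$ for adding and removing elements. The optimum is $\emptyset$.

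Fix a total order $\succ$ (``better than'') on these sets such that $x\succ x'$ whenever $x\subsetneq x'$. Ties in $f$ are dealt with in Section~\ref{sec:entropy}. For $i,j\notin y$ we say that $j$ is \emph{lighter} than $i$ at $y$, and $i$ is \emph{heavier} than $j$, if $y+j\succ y+i$. The \emph{rank} $r(i\mid y)$ is the number of positions lighter than $i$ at $y$, divided by $M$.

An \emph{edge} is a pair $e=(y,i)$ with $i\notin y$. We write $r(e)=r(i\mid y)$, and $L(e)$ for the set of positions lighter than $i$ at $y$. A sequence $J=(j_1,\dots,j_d)$ of $d\ge0$ distinct positions outside $y+i$ is \emph{accepted} at $e$ if $y+J\succ y+i$. We then call $(y,i,J)$ an \emph{update} from $y+i$ to $y+J$.

\begin{proposition}\label{prop:ranks}
Let $J$ be accepted at $(y,i)$.
\begin{enumerate}[label=(\roman*)]
\item Every sequence of distinct elements of $J$ is accepted at $(y,i)$. Also, $J$ is accepted at $(y,i')$ for every $i'$ that is heavier than $i$ at $y$.
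\item If $J'\subset J$ and $j\in J\setminus J'$, then $j$ is lighter than $i$ at $y+J'$, and $r(j\mid y+J')<r(i\mid y)$.
\item If $d\ge1$, then $(j_2,\dots,j_d)$ is accepted at $(y+j_1,i)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Parts (i) and (iii) follow from monotonicity and transitivity. In (ii) we have $y+J'+j\succeq y+J\succ y+i\succeq y+J'+i$. By (i) the same holds for every $i'$ heavier than $i$ at $y$. So all positions lighter than $j$ at $y+J'$ belong to $L(y,i)-j$.
\end{proof}

\section{Encoding an update backwards}\label{sec:code}

We give each update a weight $Q>0$. One may think of $Q$ as the likelihood with which a decoder, who sees the result of the update, guesses this update.

\subsection{The weights}
For an edge $e=(y,i)$ and $x=y+i$ let
\begin{align*}
\sigma(e)&=\avg_{j\in y}\ \mathbf 1[\,j\text{ is lighter than }i\text{ at }y-j\,]\;\omega\big(r(j\mid x-j)\big),\\
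\Delta(e)&=\Big(\avg_{j\in L(e)}\big[h(r(j\mid x))-h(r(j\mid y))\big]\Big)_+ .
\end{align*}
Thus $\sigma(e)$ is a weighted count of the zeros of $x$ that are lighter than $i$, and $\Delta(e)$ measures how a zero at $i$ displaces the lighter positions. By (N1) and (N2), $\sigma(e)\le1.115$ and $\Delta(e)\le\bar\Delta(r(e))$.

If $j$ is lighter than $i$ at $y$, let $M\chi(y,j,i)$ be the number of positions that are lighter than $j$ at $y$ but heavier than $i$ at $y+j$. Put
\[
F(y,j,i)=\exp\big(-2.4\,r(j\mid y)\,\chi(y,j,i)\big).
\]

Consider an update $(y,i,J)$ with $d\ge1$. Write $e=(y,i)$, $r=r(e)$, $y_m=y+j_1+\dots+j_m$ and $t=r(i\mid y_{d-1})$. Let $\sigma_1=\sigma(e)$, and $\sigma_d=\sigma(e)e^{\Delta(e)}$ for $d\ge2$. We define
\begin{align*}
W&=F(y_{d-1},j_d,i)\;\omega\big(r(j_d\mid y_{d-1})\big)\prod_{m=1}^{d-1}\omega\big(r(j_m\mid y_{m-1}+i)\big)\prod_{m=1}^{d-2}e^{\Delta(y_m,i)},\\
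Q'&=W\rho_1(t)\big(1+\kappa_d(t)(t-\sigma_d)\big),\\
Q''&=\big(\rho(r)-\rho_1(r)\big)\prod_{j\in J}\omega\big(r(j\mid y_d-j)\big),
\end{align*}
and $Q=Q'+Q''$. By (N3), $Q'>0$. If all ranks are consistent and the zeros have density $\rho$, then $Q$ is essentially $\rho(r)\prod_j\omega(r(j\mid y))$. The other factors are corrections for the general case.

For $d=0$ we put $Q=\rho(r)+0.37(X_+-X_-)$, where
\[
X_\pm=\sum_{m\ge1}\frac{\lambda^{m+1}}{(m+1)!}\,M^{-m}\sum_{\substack{J\text{ accepted at }e\\|J|=m}}\big(r(i\mid y+J)-r\big)_\pm .
\]
We will see in the proof of Proposition~\ref{prop:out} that this weight lies between two positive constants.

For an edge $e=(y,i)$ and a set $x$ of size $k\ge1$ define
\begin{align*}
\Out(e)&=\sum_{J\text{ accepted at }e}\frac{\lambda^d}{d!\,M^d}\big((d-1)\theta-1-\log Q\big),\\
\In(x)&=\sum_{\text{updates }(y,i,J)\text{ to }x}\frac{\lambda^d}{d!}\cdot\frac{Q}{M\,k(k-1)\cdots(k-d+1)},
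\end{align*}
where $d=|J|$. The goal of this section is the following inequality.

\begin{proposition}\label{prop:balance}
Every set $x$ of size $k\ge1$ satisfies
\[
\In(x)+\avg_{i\in x}\Out(x-i,i)\le-\int_{n/M}^1\rho+O(1/k),
\]
with a constant that does not depend on $x$ or on the order.
\end{proposition}

\subsection{Updates that end in a given point}
For $j\in x$ write $r_j=r(j\mid x-j)$ and $\Delta_j=\Delta(x-j,j)$, and let
\[
S(t)=\avg_{j\in x}\ \omega(r_j)\mathbf 1[r_j\le t].
\]

\begin{proposition}\label{prop:in}
\[
\In(x)\le\int_0^{n/M}\!\rho+\int_0^1\rho_1\kappa_0S+\int_0^1(\rho-\rho_1)(e^{\lambda S}-1)-\avg_{j\in x}\,p(r_j)\Gamma(r_j)r_j\Delta_j+O(1/n).
\]
\end{proposition}

\begin{proof}
\emph{Updates with $d=0$.} Fix a sequence $J$. By Proposition~\ref{prop:ranks}(i), the positions $i$ for which $J$ is accepted at $(x,i)$ are the heaviest ones at $x$. So the sum of their ranks at $x+J$ is at most the sum of their ranks at $x$. Hence $X_+-X_-$ has non-positive sum over $i\notin x$, which gives the first integral.

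\emph{The weights $Q''$.} Fix $J\subseteq x$. The admissible $i$ have distinct ranks at $x-J$, and by Proposition~\ref{prop:ranks}(ii) these exceed $\max_{j\in J}r_j$. By Maclaurin's inequality, the average of $\prod_{j\in J}\omega(r_j)\mathbf 1[r_j\le t]$ over all $J\subseteq x$ of length $d$ is at most $S(t)^d$. Summing over $d\ge1$ gives the third integral.

\emph{The weights $Q'$.} Fix the last element $j=j_d\in x$ and a position $i$ heavier than $j$ at $x-j$. This determines $t=r(i\mid x-j)$. Choose $j_{d-1},\dots,j_1$ from $x-j$ uniformly without replacement. Let $P_d$ be the expectation of $W$, where $W$ is taken to be $0$ if $(x-J,i,J)$ is not an update. Let $P_d=0$ for $d>k$.

Suppose that we extend $J$ by putting some $j'\in y=x-J$ in front. If the result is an update, then by Proposition~\ref{prop:ranks} so is $(y,i,J)$, and $j'$ is lighter than $i$ at $y-j'$. The extension multiplies $W$ by $\omega(r(j'\mid y+i-j'))$, and for $d\ge2$ also by $e^{\Delta(y,i)}$. Averaging over $j'$ shows that $P_{d+1}\le\Exp[W\sigma_d]$. Therefore
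\[
\sum_{d\ge1}\frac{\lambda^d}{d!}\Exp[Q']\le\rho_1(t)\sum_{d\ge1}\frac{\lambda^d}{d!}\Big(\big(1+t\kappa_d(t)\big)P_d-\kappa_d(t)P_{d+1}\Big)=\rho_1(t)\kappa_0(t)P_1,
\]
because the sum telescopes by~\eqref{eq:kappa}. Here $P_1=\omega(r_j)F_i$ with $F_i=F(x-j,j,i)$. We now sum over $i$ and divide by $M$. As $\rho_1\kappa_0$ is increasing, the result is at most
\[
\omega(r_j)\int_{r_j}^1\rho_1\kappa_0-p(r_j)\kappa_0(r_j)\frac1M\sum_i(1-F_i)+O(1/n).
\]
The average of the first term over $j$ is the second integral in the claim. It remains to show, with $r=r_j>0$, that
\begin{equation}\label{eq:displace}
\Gamma r\Delta_j\le\kappa_0\,\frac1M\sum_i(1-F_i).
\end{equation}

Call the positions in $L=L(x-j,j)$ light, and the other positions outside $x$ heavy. For a heavy $i$ let $\chi_i=\chi(x-j,j,i)$. This is $1/M$ times the number of light positions that are heavier than $i$ at $x$. So the numbers $t_i=r(i\mid x)+\chi_i$ run through $r,r+1/M,\dots$, and $\chi_i$ does not increase as $t_i$ grows. The light positions have the smallest ranks at $x-j$, and $h-\hup$ is non-increasing. Hence
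\begin{align*}
r\Delta_j&\le\frac1M\sum_{l\in L}\big[\hup(r(l\mid x))-\hup(r(l\mid x-j))\big]\\
&=\frac1M\sum_i\big[\hup(t_i)-\hup(t_i-\chi_i)\big]\le\frac1M\sum_i\hup'(t_i)\,\frac{1-F_i}{2.4r}.
\end{align*}
The last step uses $\hup'(t-s)\le e^{-2\lambda s}\hup'(t)\le e^{-2.4rs}\hup'(t)$, which follows from~\eqref{eq:convex}. The factors $\hup'(t_i)$ and $1-F_i$ are oppositely ordered. By Chebyshev's sum inequality we may replace the first by its average, which is at most $(\hup(1)-\hup(r))/(1-r)$. Now (N6) gives~\eqref{eq:displace}.
\end{proof}

\subsection{Updates that start in a given point}
The next proposition says that the worst case is to accept every sequence of lighter positions. Whatever can be gained from inconsistent ranks is outweighed by the sequences that must then be rejected.

\begin{proposition}\label{prop:out}
For every edge $e$, with $r=r(e)$,
\[
\Out(e)\le-e^{\lambda r}b+\omega K(r,\sigma(e))+p\Gamma r\Delta(e)+O(1/n).
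\]
\end{proposition}

\begin{proof}
Let $e=(y,i)$, $\sigma=\sigma(e)$ and $\Delta=\Delta(e)$. We write $\sum^{(d)}$ for $M^{-d}$ times the sum over all accepted sequences of length $d$. For accepted $J$, let $A(J)$ be the set of all $j$ such that $Jj$ is accepted, and put $a(J)=|A(J)|/M$ and $t(J)=r(i\mid y+J)$. By Proposition~\ref{prop:ranks}(ii),
\begin{equation}\label{eq:allowed}
\text{the elements of $A(J)$ have rank less than $\min(r,t(J))$ at $y+J$.}
\end{equation}
In particular $a(J)\le\min(r,t(J))$. We measure rejections by
\[
N_d=\textstyle\sum^{(d)}1,\qquad \delta_d=\sum^{(d)}(r-a(J))=rN_d-N_{d+1}\ge0 .
\]
Since $N_1=r$, we have $r^d-N_d=\sum_{m=1}^{d-1}r^{d-m-1}\delta_m$.

For $d\ge1$, convexity gives $-\log Q\le-p\log(Q'/p)-(1-p)\log(Q''/(1-p))$, where the last term is absent if $p=1$. So $(d-1)\theta-1-\log Q$ is at most
\begin{equation}\label{eq:split}
pV'+(1-p)V''-h(r)-1-p\log\big(1+\kappa_d(r-\sigma_d)\big)+pZ,
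\end{equation}
where, with $t=r(i\mid y_{d-1})$,
\begin{align*}
V'&=h(r(j_d\mid y_{d-1}))+\sum_{m=1}^{d-1}h(r(j_m\mid y_{m-1}+i))-\sum_{m=1}^{d-2}\Delta(y_m,i),\\
V''&=\sum_{j\in J}h(r(j\mid y_d-j)),\\
Z&=\log\frac{\rho_1(r)\big(1+\kappa_d(r)(r-\sigma_d)\big)}{\rho_1(t)\big(1+\kappa_d(t)(t-\sigma_d)\big)}-\log F(y_{d-1},j_d,i).
\end{align*}
We bound these terms in turn. We omit the errors from replacing sums by integrals, which add up to $O(1/n)$.

\emph{Step 1: the terms $V'$ and $V''$.} Write $h=\hmin+\hat h$ and $\hat H(r)=\int_0^r\hat h$, and recall that $\hat h\ge0$. If all elements of $J$ but one are fixed, then by~\eqref{eq:allowed} the remaining one contributes at most $\hat H(r)$ to the sum of $\hat h$. Hence
\[
\textstyle\sum^{(d)}V''\le d\hmin N_d+dr^{d-1}\hat H(r).
\]
The same argument applies to $j_d$ in $V'$. If $d\ge2$, the element $j_1$ lies in $L(e)$, so by the definition of $\Delta$ it contributes at most $r^{d-1}(\hat H(r)+r\Delta)$ to the sum of $\hat h$.

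Now let $1\le m\le d-2$. Fix an accepted prefix $J$ of length $m$, and let $NM^{d-m}$ be the number of its accepted completions, so $N\le r^{d-m}$. Put $\Delta'=\Delta(y_m,i)$. As $j_{m+1}\in L(y_m,i)$, the normalized sum of $\hat h(r(j_{m+1}\mid y_m+i))-\Delta'$ over the completions is at most
\[
r^{d-m-1}\big(\hat H(t(J))+t(J)\Delta'\big)-N\Delta'.
\]
We always have $\Delta'\le0.1$, and $\Delta'\le\bar\Delta(r)$ if $t(J)>r$. So this is at most
\[
r^{d-m-1}\Big(\hat H(r)+\big(\hat h(1)+\bar\Delta\big)(t(J)-r)_+\Big)+0.1(r^{d-m}-N).
\]
Altogether, for $d\ge2$ the bound for $\sum^{(d)}V'$ exceeds that for $\sum^{(d)}V''$ by at most
\begin{equation}\label{eq:Vprime}
r^d\Delta+0.1(d-2)(r^d-N_d)+\big(\hat h(1)+\bar\Delta\big)\sum_{m=1}^{d-2}r^{d-m-1}{\textstyle\sum^{(m)}}(t(J)-r)_+ .
\end{equation}
Weighted with $\lambda^d/d!$ and summed over $d$, the last term is at most $r\kappa_2(\hat h(1)+\bar\Delta)X_+$.

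\emph{Step 2: replacing $\sigma_d$ by $\sigma$.} For $d\ge2$, this changes the logarithm displayed in~\eqref{eq:split} by at most $\Delta\kappa_d\bar\sigma/(1+\kappa_d(r-\bar\sigma))$. Together with the term $r^d\Delta$ in~\eqref{eq:Vprime}, the total cost is at most
\[
p\Delta\sum_{d\ge2}\frac{w_d(1+r\kappa_d)}{1-\kappa_d(\bar\sigma-r)}\le p\Gamma r\Delta ,
\]
since $w_d(1+r\kappa_d)=rw_{d-1}\kappa_{d-1}$.

\emph{Step 3: the term $Z$.} Fix an accepted prefix $J$ of length $d-1$, with $a=a(J)$ and $t=t(J)$. The first term of $Z$ vanishes for $d=1$. For $d\ge2$, by (N1), (N3) and the convexity of $h$, it is at most
\[
(1+1.4r)(r-t)_++(h'(r))_-\,(t-r)_+ .
\]
As $a\le r$, the second summand contributes at most $r(h')_-X_+$ in total.

The second term of $Z$ is at most $2.4r\chi(y+J,j,i)$, where $j=j_d\in A(J)$. Consider a position $j'$ counted by $\chi$. By~\eqref{eq:allowed}, there are at most $M(\min(r,t)-a)$ such positions outside $A(J)$. If $j'\in A(J)$, then $j'\notin A(Jj)$ by Proposition~\ref{prop:ranks}(ii). The relation $j'\notin A(Jj)$ is symmetric in $j,j'\in A(J)$, whereas $\chi$ counts a pair only if $j'$ is the lighter one. So there are at most $\frac12\sum_{j\in A(J)}M(a-a(Jj))$ such pairs.

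Let $u_d=\sum^{(d-1)}a(J)(r-a(J))$. Then $u_1=0$ and $u_2\le r\delta_1$, and the normalized sum of $a(J)-a(Jj)\ge0$ over all accepted $Jj$ of length $d$ equals $\delta_d-u_d$. Note that $(r-t)_++\min(r,t)-a=r-a$ and $2.4r\le1+1.4r$. So the remaining part of $\sum^{(d)}Z$ is at most
\begin{equation}\label{eq:Z}
(1+1.4r)u_d+1.2r(\delta_d-u_d)\le
\begin{cases}
1.2r\,\delta_1,&d=1,\\
0.3r\,\delta_1+(0.7+1.4r)\delta_2,&d=2,\\
(1+1.4r)\delta_d,&d\ge3.
\end{cases}
\end{equation}

\emph{Step 4: the update with $d=0$.} It contributes $-h(r)-1-\log(Q/\rho)$. We have $X_+\le(1-r)(\kappa_0-\lambda)$. Since $t(J)\ge a(J)$, and $\sum_m\delta_m/r^{m+1}\le1$ for $r>0$, we also have
\[
X_-\le\sum_{m\ge1}\frac{\lambda^{m+1}}{(m+1)!}\delta_m\le w_2 .
\]
Thus $0.37X_-/\rho\le0.39$ by (N4), and $Q$ lies between two positive constants. We use $Q/\rho\ge(1+0.37X_+/\rho)(1-0.37X_-/\rho)$, the bound $\log(1+z)\ge z/(1+z/2)$ for $z\ge0$, and $-\log(1-z)\le1.27z$ for $0\le z\le0.39$. With (N4) they give
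\begin{equation}\label{eq:d0}
-\log(Q/\rho)\le-\eta X_++\zeta\sum_{d\ge1}\frac{\lambda^{d+1}}{(d+1)!}\delta_d .
\end{equation}
The first term cancels the two multiples of $X_+$ from Steps 1 and 3.

\emph{Step 5: collecting terms.} Apart from $p\Gamma r\Delta$ and the multiples of the $\delta_d$ in~\eqref{eq:Z} and~\eqref{eq:d0}, what remains is at most
\[
\sum_{d\ge0}\frac{\lambda^d}{d!}\big(dr^{d-1}H-r^d(h+1)\big)-p\sum_{d\ge1}w_d\log\big(1+\kappa_d(r-\sigma)\big)-\sum_{d\ge2}\frac{\lambda^d}{d!}R_d\,(r^d-N_d),
\]
where $R_d=d\hmin-0.1(d-2)-h-1-\log(1+r\kappa_d)$. The first sum is $-e^{\lambda r}b$ by~\eqref{eq:EL}. By concavity, $\log(1+\kappa_dz)\ge(\kappa_d/\kappa_1)\log(1+\kappa_1z)$, so the second term is at most $\omega K(r,\sigma)$. The last sum equals
\[
\sum_{d\ge1}\frac{\lambda^d}{d!}\delta_d\sum_{l\ge1}\frac{d!\,\lambda^lr^{l-1}}{(d+l)!}R_{d+l}\ \ge\ \sum_{d\ge1}\frac{\lambda^d}{d!}\delta_dT_d .
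\]
By (N5) this pays for~\eqref{eq:Z}, weighted with $\lambda^d/d!$, and for the last term of~\eqref{eq:d0}.
\end{proof}

\subsection{Adding the two bounds}

\begin{proof}[Proof of Proposition~\ref{prop:balance}]
We add Propositions~\ref{prop:in} and~\ref{prop:out}. The terms with $\Gamma$ cancel. By~\eqref{eq:EL} and~\eqref{eq:zero},
\[
\avg_{i\in x}e^{\lambda r_i}b(r_i)=\lambda\int_0^1\rho e^{\lambda t}S,\qquad \int_0^1\rho=\int_0^1\rho\,(1-e^{\lambda t}+\lambda te^{\lambda t})=\int_0^1\rho\,t\beta .
\]
Put $\psi(t)=S(t)-t$. Using~\eqref{eq:kappa}, we are left with showing that
\begin{equation}\label{eq:goal}
\avg_{i\in x}\omega(r_i)K\big(r_i,\sigma(x-i,i)\big)-\int_0^1\rho_1\beta\psi+\int_0^1(\rho-\rho_1)e^{\lambda t}\big(e^{\lambda\psi}-1-\lambda\psi\big)\le O(1/k).
\end{equation}
As $S\le1.115$, the last integral is at most $\int7.5(\rho-\rho_1)\psi^2$.

For $i,j\in x$, position $j$ is lighter than $i$ at $x-i-j$ if and only if $x-i\succ x-j$. This is a total order on $x$. In this order, lay out intervals of lengths $\omega(r_i)/k$ on $[0,S(1)]$, and let $r(\sigma)=r_i$ on the interval of $i$. That interval is within $O(1/k)$ of $\sigma(x-i,i)$. So the first term of~\eqref{eq:goal} is $\int_0^{S(1)}K(r(\sigma),\sigma)\,d\sigma+O(1/k)$.

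By (N7), $K_{r\sigma}\ge0$. Hence this integral does not decrease if $r(\sigma)$ is replaced by its increasing rearrangement, whose inverse is $S$. It then becomes
\[
\int_0^{S(1)}K(1,\sigma)\,d\sigma-\int_0^1\int_0^{S(t)}K_r(t,\sigma)\,d\sigma\,dt .
\]
Since $K(t,t)=0$, this expression vanishes for $S(t)=t$, and $K_r(t,t)=-K_\sigma(t,t)=-\rho_1\beta$. By Taylor's formula, the first two terms of~\eqref{eq:goal} are therefore at most
\[
\int_1^{1+\psi(1)}K(1,\sigma)\,d\sigma-\int_0^1\int_0^{\psi(t)}(\psi(t)-z)K_{r\sigma}(t,t+z)\,dz\,dt+O(1/k).
\]
By (N7) the first integral is at most $2\rho(1)^2\psi(1)^2$. By (N7), Jensen's inequality and $\psi(t)\ge-t$, the inner integral of the second term is at least $\frac12\psi^2K_{r\sigma}(t,t)/(1+t\kappa_1/3)$. So the left side of~\eqref{eq:goal} is at most
\[
2\rho(1)^2\psi(1)^2-\int_0^1\mu\psi^2+O(1/k).
\]
Finally, $\int\rho\,dS=1=\int\rho\,dt$, and integration by parts gives $\rho(1)\psi(1)=\int\rho'\psi$. By Cauchy--Schwarz and (N7), $\rho(1)^2\psi(1)^2\le\frac12\int\mu\psi^2$.
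\end{proof}

\section{Entropy of the Markov chain}\label{sec:entropy}

Let $f$ be monotone. We let the rounds occur at the times of a Poisson process of rate $(n/c)(1-c/n)^{1-n}=\Theta(n)$. Then any given set of $s$ bits is flipped at rate $q^{s-1}$. Let $Y_t$ be the set of zeros at time $t$, and $\pi_t$ its distribution. We follow the relative entropy
\[
\Ent(t)=\sum_x\pi_t(x)\log\frac{\pi_t(x)}{\nu(x)},\qquad\text{where}\quad\nu(x)=\frac{|x|!}{(Me^\theta)^{|x|}} .
\]
Since $\theta>2$ and $n\le M$, we have $\sum_x\nu(x)e^{|x|}\le e$. Thus, by Jensen's inequality and the definition of $\nu$,
\begin{equation}\label{eq:entbounds}
\Exp|Y_t|\le\Ent(t)+1,\qquad \Ent(0)=O(n\log n).
\end{equation}

\begin{proposition}\label{prop:decay}
There are constants $\eps,C>0$, depending only on $c$, such that $\Ent'(t)\le-\eps\Ent(t)+C$ for all $t>0$.
\end{proposition}

\begin{proof}
Fix $t>0$, and write $\pi=\pi_t$, $Y=Y_t$ and $\phi=\log(\pi/\nu)$. The support of $\pi$ is closed under transitions, and $\Ent'(t)$ is the sum over all transitions $x\to x'$ of their rate times $\pi(x)(\phi(x')-\phi(x))$. Let $k=|x|$ and $k'=|x'|$. For any $z>0$, the inequality $\log v\le v-1$ gives
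\begin{equation}\label{eq:gibbs}
\pi(x)\big(\phi(x')-\phi(x)\big)\le\pi(x)\big((k'-k)\theta-1-\log z\big)+\pi(x')\,zM^{k'-k}\frac{k!}{k'!}.
\end{equation}
We choose $z$ for every transition and collect the coefficient of each $\pi(x)$.

\emph{Transitions that remove $u\ge2$ zeros.} Take $z=1/e$, and let $B_k=\sum_{u\ge2}\binom kuq^{u-1}$. Fix $x$ and the removed set. Let $\alpha_d$ be the fraction of the $d$-sets of new zeros that are accepted, and let $v_d=\binom{n-k}dq^d$. By monotonicity $1=\alpha_0\ge\alpha_1\ge\cdots$, and $v_d\le v_1\lambda^{d-1}/d!$ for $d\ge1$. Therefore
\[
\sum_d\alpha_dv_d(d-u)\le-2+\alpha_1v_1\Big(\sum_{d\ge3}(d-2)\frac{\lambda^{d-1}}{d!}-1\Big)\le-2,
\]
where the last step is $(2-\lambda)e^\lambda\ge2$. So the transitions leaving $x$ contribute at most $-2\theta B_k$. The transitions entering a set of size $k$ contribute at most
\[
\frac1e\sum_{u\ge2}\sum_{d\le k}\frac{n^u}{u!}\binom kdq^{u+d-1}M^{d-u}\frac{(k-d+u)!}{k!}\le e^{\lambda-1}\sum_{u\ge2}\binom{k+u}uq^{u-1}=e^{\lambda-1}B_k+O(1).
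\]
As $e^{\lambda-1}<2\theta$, the total is at most a constant.

\emph{Transitions that remove one zero.} Order the sets by $f$. Among sets with equal $f$, prefer larger sets, then larger $\pi$, and break the remaining ties arbitrarily. Every update for this order is a transition. Every other transition that removes one zero has $k'=k$ and $\pi(x')\le\pi(x)$. It makes a non-positive contribution and can be ignored.

Split the rate $q^d=\lambda^d/M^d$ of a transition evenly among the $d!$ orderings of its new zeros, and take $z=Qk'/k$. If $k'=0$ take $z=1$ instead; these transitions contribute $O(1)$. By~\eqref{eq:gibbs} and Proposition~\ref{prop:balance}, the coefficient of $\pi(x)$ is at most
\[
k\In(x)+\sum_{i\in x}\Out(x-i,i)+O(1)\le-\delta k+O(1)
\]
for some $\delta=\delta(c)>0$.

Let $D$ be the part of $\Ent'(t)$ that comes from the transitions $x\to x-i$. Their share of the above coefficient is $O(k+1)$ in absolute value. So if we apply~\eqref{eq:gibbs} to only a $(1-\eps)$-fraction of their rate, then for small $\eps$ we obtain
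\begin{equation}\label{eq:almost}
\Ent'(t)\le\eps D-\eps\,\Exp|Y|+O(1).
\end{equation}
To bound $D$, let $\mathbb H$ denote Shannon entropy. For each $i$, the sum $\sum_{x\ni i}\pi(x)\log(\pi(x-i)/\pi(x))$ is at most the conditional entropy of the $i$-th bit given all others. By the chain rule these conditional entropies add up to at most $\mathbb H(Y)$. Moreover,
\[
\sum_{i\in x}\log\frac{\nu(x)}{\nu(x-i)}=k\log\frac{k}{Me^\theta}\le\log\nu(x)+k .
\]
Hence $D\le\mathbb H(Y)+\Exp\log\nu(Y)+\Exp|Y|=-\Ent(t)+\Exp|Y|$, and the claim follows from~\eqref{eq:almost}.
\end{proof}

\section{A random function that creates zeros}

We now turn to mutation parameters above $\lambda$. The following function works against any fixed starting point, but only for a short time.

\begin{proposition}\label{prop:gadget}
Let $c_1>\lambda$ be sufficiently close to $\lambda$. There are constants $0<\eps_-<\eps_+<1/4$ and $\alpha,C>0$, and a random injective monotone function $g$ on $\{0,1\}^n$, with the following property. Let $x_0,x_1,\dots$ be the sets of zeros of the \ooea{} on $g$ with mutation rate $(c_1+o(1))/n$, where $x_0$ is fixed and $\eps_-n\le|x_0|\le\eps_+n$. Then for every fixed $t\ge1$ and all large $n$, uniformly in $x_0$,
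\[
\Exp|x_t|-|x_0|\ge\alpha t-C\sqrt t .
\]
The expectation is over both $g$ and the mutations.
\end{proposition}

\begin{proof}
\emph{Step 1: a supercritical density.} For a positive continuous density $\varrho$ on $[0,1]$ let $\tilde h=\theta+\log\varrho$ and
\[
J_c(\varrho)=\int_0^1\varrho e^{cr}\Big(c\int_0^r\tilde h-\tilde h(r)\Big)dr .
\]
By~\eqref{eq:zero}, $G_\lambda(\rho)=J_\lambda(\rho)=0$. By~\eqref{eq:EL}, the first variation of $J_\lambda$ at $\rho$ vanishes. The derivative of $J_c(\rho)$ at $c=\lambda$ is $\int\rho e^{\lambda r}(\lambda rH+H-rh)$. It is positive, since $H\ge rh$ for $r\le r_1$, while $(1+\lambda r)H>rh$ for $r>r_1$ by (N1).

Choose a continuous $v$ with $\int v=0$ and $G_\lambda(v)\ne0$. There is $s=O(c_1-\lambda)$ such that $\varrho=\rho+sv$ has $G_{c_1}(\varrho)=(c_1-\lambda)^2$. Then $J_{c_1}(\varrho)$ is positive and of order $c_1-\lambda$. So for $c_1$ close to $\lambda$, the function $a=3-\tilde h$ is positive and non-constant, $\varrho$ is proportional to $e^{-a}$, and
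\begin{equation}\label{eq:twodrifts}
G_{c_1}(\varrho)>0,\qquad\int_0^1\varrho e^{c_1r}\Big(c_1\int_0^ra-a(r)\Big)dr=3G_{c_1}(\varrho)-J_{c_1}(\varrho)<0 .
\end{equation}

\emph{Step 2: the function.} Let $\eps>0$ be small, and let $\eps_-<\eps<\eps_+$ with $\eps_+/\eps_-$ close to $1$. A \emph{codeword} is a vector $w\in[0,1]^n$ of labels. The \emph{load} of a set $x$ is $\sum_{j\in x}a(w_j)$, and $x$ \emph{fits} $w$ if its load is at most $\Theta=\eps n\int a\varrho$. Let the points $(u,w)$ form a Poisson process with Lebesgue intensity on $(0,\infty)\times[0,1]^n$. We call $u$ the \emph{index} of $w$. The codeword of $x$ is the one of smallest index that $x$ fits.

The function $g$ prefers sets whose codeword has smaller index. Among sets with the same codeword it is lexicographic: it prefers the set that avoids the position of largest label in the symmetric difference. Sets that fit no codeword come last, in a fixed lexicographic order. As $a>0$, subsets of a fitting set also fit. So $g$ is monotone.

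Let $P(k)$ be the probability that a given $k$-set fits a uniformly random codeword. We use two classical facts about the lower tail of a sum of independent copies of $a(U)$, where $U$ is uniform. This variable is bounded and non-lattice, and $\int a\varrho<\int a$. First, by Petrov's theorem~\cite{Petrov},
\[
P(k)=(1+o(1))\,\varphi(\Theta/k)\,k^{-1/2}e^{-kI(\Theta/k)}
\]
uniformly for $\Theta/k$ near $\int a\varrho$, where $\varphi$ is positive and continuous and $I$ is the rate function. So for $k/n$ near $\eps$, the ratio $P(k+1)/P(k)$ is close to $\Exp e^{-a(U)}\in(0,1)$. Second, by Sanov's theorem~\cite{CT}, conditioned on fitting, the labels in the set have empirical distribution close to $\varrho$ with probability $1-o(1)$. In both statements the error tends to $0$ as $\eps_+/\eps_-\to1$.

Call $w$ \emph{typical} if its labels on $x_0$ are distributed nearly as $\varrho$, and its other labels nearly uniformly. With probability $1-o(1)$, at most $\sqrt n$ bits are flipped in $t$ rounds. Given the mutations, at most $2^t$ sets can occur, and these sets do not depend on $g$. So with probability $1-o(1)$, all codewords that the algorithm meets are typical. Below, constants do not depend on $t$, and we suppress errors that are $o(1)$ for fixed $t$.

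\emph{Step 3: one codeword.} Let $x$ be a set near $x_0$ that fits a typical $w$. Consider the process from $x$ that ignores all other codewords. It accepts an offspring if it is lexicographically better and fits $w$. Call a round \emph{blocked} if only the second condition fails. Let $\xi_s$ and $\xi_s'$ be the changes of size and load that round $s$ would cause without the second condition. Both are at most a constant times the number $Z_s$ of flipped bits in absolute value, and $Z_s$ has exponential tails.

Two or more zeros are flipped with probability $O(\eps^2)$. If a single zero of label $r$ is flipped, then the offspring is lexicographically better when no larger label is flipped. This has probability about $e^{-c_1(1-r)}$, and the new zeros then have labels of intensity about $c_1$ on $[0,r]$. So the conditional means of $\xi_s$ and $\xi'_s$ are $\eps c_1e^{-c_1}$ times the two quantities in~\eqref{eq:twodrifts}, up to a small relative error. They are at least $\alpha$ and at most $-\alpha$, respectively, for some $\alpha>0$.

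Blocked rounds have $\xi'_s>0$. Hence round $s$ can only be blocked if $\xi'_1+\dots+\xi'_s>0$, which has probability $O(e^{-\Omega(s)})$. So the number of blocked rounds, and the number of bits flipped in them, have bounded expectation. It follows that with probability at least $1/2$, the offspring $x'_s$ satisfy $|x'_s|\ge|x|+\alpha s/2-O(1)$ for all $s\le t$. By the estimate on $P(k+1)/P(k)$, we then have
\begin{equation}\label{eq:escape}
\sum_{s\le t}P(|x'_s|)\le C'P(|x|)
\end{equation}
for a constant $C'$.

\emph{Step 4: the number of codewords.} Let $u_1>\dots>u_N$ be the indices of the codewords that the real process uses in $t$ rounds, and put $u_{N+1}=0$. Let $k_l$ be the size of the set at which the $l$-th one is first used. We claim that $\Exp N=O(1)$.

Reveal the Poisson process only as needed. For $x_0$ and for each offspring, scan the unexplored codewords that it fits by increasing index. Stop at the first point, or at the current index. The expected volume explored equals the expected number $\Exp N$ of points found. The explored region contains disjoint parts of volumes $(u_l-u_{l+1})P(k_l)$. Below the current index, the unexplored region is the product of an interval with a set of codewords. So the next index, if there is one, is an exponential variable conditioned to be less than $u_l$. Thus $u_{l+1}$ has conditional mean at most $u_l/2$, and
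\[
\Exp\sum_{l\le N}u_lP(k_l)\le2\,\Exp N .
\]
Consequently, the expected number of $l$ with $u_lP(k_l)\le4$ is at least $\Exp N/2$. By~\eqref{eq:escape}, each such codeword is the last one with conditional probability at least $e^{-4C'}/2$. Only one codeword is last, so the claim follows.

We have $|x_s|-|x_{s-1}|=\xi_s$, with $\xi_s$ defined by the current codeword, unless round $s$ is blocked or changes the codeword. In those rounds the two sides differ by at most $Z_s$. By Steps 3 and 4, the expected number of such rounds is $O(1)$. By Cauchy--Schwarz, the expected sum of $Z_s$ over them is $O(\sqrt t)$.
\end{proof}

\section{Proof of the theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
By Proposition~\ref{prop:decay} and~\eqref{eq:entbounds}, there is a time $t=O(\log n)$ at which $\Exp|Y_t|=O(1)$, whatever the initial point. So with probability at least $1/2$, only a bounded number of zeros is left. From such a point the total transition rate is bounded, and each zero is removed by a single flip at rate $1$. Hence the optimum is reached by time $t+1$ with probability $\Omega(1)$. Repeating the argument gives expected time $O(\log n)$. Rounds occur at rate $\Theta(n)$, so their expected number is $O(n\log n)$.
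\end{proof}

For part (b) we use the negative drift theorem~\cite{Hajek,OW} in the following form. Suppose that the increments of a real process have uniformly exponential tails given the past. Suppose also that their conditional mean is at least a positive constant whenever the process is in a given interval of length $\Omega(n)$. If the process starts above this interval, then with probability $1-e^{-\Omega(n)}$ it does not fall below it within $e^{\Omega(n)}$ steps.

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Choose $c_1\in(\lambda,c)$ as in Proposition~\ref{prop:gadget}. The first $n_1=\lfloor c_1n/c\rfloor$ bits form the \emph{main part}. Its mutation rate is $(c_1+o(1))/n_1$. Split the other bits into two \emph{registers} of nearly equal size. We choose small positive constants $\eps_1$, $\eps_2$ and $\gamma$, in this order, and put $\Lambda=\lceil e^{\gamma n}\rceil+1$.

Let $B_1,\dots,B_\Lambda$ be independent uniformly random sets of size $\lfloor\eps_2n\rfloor$, taken alternately from the two registers, and let $B_0=B_{\Lambda+1}=\emptyset$. Similarly to~\cite{LS}, the \emph{level} of a search point is the largest $\ell\le\Lambda$ such that $B_\ell$ contains at most $\eps_1|B_\ell|$ zeros. Its \emph{clock} is the triple
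\[
\tau=(\ell,\ \text{number of ones in }B_\ell,\ \text{number of ones in }B_{\ell+1}).
\]
For every triple $\tau$ let $g_\tau$ be an independent copy of the function of Proposition~\ref{prop:gadget} on the main part. Let $f$ compare points first by the clock (lexicographically), then by $g_\tau$, and then by the number of ones in the registers. This function is monotone.

We first study the process in which an offspring of a point of level $\ell$ is not tested against $B_{\ell+2},B_{\ell+3},\dots$. We run it for $\Lambda-1$ rounds, but stop as soon as one of the following happens:
\begin{enumerate}[label=(\roman*)]
\item the density of zeros in a register falls below $2\eps_1$;
\item the initial point has positive level, or an offspring would have passed an omitted test;
\item the main part has fewer than $\eps_-n_1/2$ zeros.
\end{enumerate}
Until it is stopped, this process agrees with the \ooea{} on $f$ and has not found the optimum. We show that each event comes first with probability $e^{-\Omega(n)}$.

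For (i), suppose that a register has density at most $3\eps_1$. It loses at most $3c\eps_1$ zeros per round in expectation. It gains a zero if the mutation flips exactly one zero of the main part and one one-bit of this register outside $B_\ell\cup B_{\ell+1}$. This has probability $\Omega(\eps_-)$. So for small $\eps_1$ the negative drift theorem applies.

For (ii), the omitted sets are independent of the process so far. Except with probability $e^{-\Omega(n)}$, an offspring has density at least $1.5\eps_1$ in both registers. It then passes a given omitted test with probability $e^{-\Omega(n)}$, and the same holds for the initial point. For small $\gamma$ we can take a union bound over all rounds and tests.

For (iii), call a round a \emph{tick} if the offspring has a larger clock, and \emph{neutral} if it has the same clock. All other rounds are rejected. As $B_\ell$ and $B_{\ell+1}$ are disjoint, the probabilities of these three outcomes depend only on the current clock, and the outcome is independent of the mutation in the main part. A tick has probability $O(\eps_2)$ and $\Omega(\eps_1\eps_2)$, and a neutral round has probability $1-O(\eps_2)$.

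So between two ticks, the main part performs $T$ rounds of the \ooea{} on a function $g_\tau$ that has not been used before. Here $T$ is geometric, has mean $\Omega(1/\eps_2)$, and is independent of $g_\tau$ and of the mutations in these rounds. If the main part starts with between $\eps_-n_1$ and $\eps_+n_1$ zeros, then by Proposition~\ref{prop:gadget} its expected gain in zeros up to and including the next tick is at least
\[
\Exp\big[(\alpha T-C\sqrt T)\mathbf 1[T\le t_0]\big]-c\,\Exp\big[T\,\mathbf 1[T>t_0]\big]-c
\]
for any fixed $t_0$ and large $n$. This is at least $1$ if we choose $\eps_2$ small and then $t_0$ large. The number of bits flipped in the main part between two ticks has exponential tails. By the negative drift theorem, the main part has at least $\eps_-n_1$ zeros at all ticks, and by the tail bound at least half as many in between, except with probability $e^{-\Omega(n)}$.

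Thus the runtime on the random function $f$ is at least $e^{\gamma n}$ with probability $1-e^{-\Omega(n)}$. The same then holds for some fixed choice of $f$, and decreasing $\gamma$ gives the statement.
\end{proof}

\appendix

\section{Verification of Lemma~\ref{lem:num}}

\subsection*{The solution}
Take $b$ as the independent variable and put $u=\lambda(1-r)$. Then~\eqref{eq:bvp} becomes
\[
\frac{dh}{db}=\frac{1+b-h}{1+b+hb},\qquad\frac{du}{db}=\frac{1+b}{1+b+hb}.
\]
Start at $b=u=0$ with $h=s$, and stop when $b=1+h$. The final values of $u$ and $h$ are $\lambda$ and $h(0)$. The integration is stable, because the derivative of the first right-hand side with respect to $h$ is $-(du/db)^2\in[-1,0]$.

The remaining boundary condition is the vanishing of $\lambda+s-h(0)-2\log h(0)$. The fourth-order Runge--Kutta method with step halving gives about $1.5\cdot10^{-3}$ for this quantity at $s=2.2$, and $-1.9\cdot10^{-4}$ at $s=2.263$. So it has a zero in between. There
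\[
s\approx2.256,\quad\lambda\approx1.5884,\quad\theta\approx2.054,\quad\hmin\approx1.950,\quad r_1\approx0.61 .
\]
Table~\ref{tab} lists the solution and the quantities in the lemma. The margins are large enough to absorb a change of $0.01$ in $s$.

\begin{table}[ht]
\footnotesize
\setlength{\tabcolsep}{3.2pt}
\begin{tabular}{l|rrrrrrrrrrr}
$r$&0&0.1&0.2&0.3&0.4&0.5&0.6&0.7&0.8&0.9&1\\\hline
$h$&2.235&2.163&2.098&2.042&1.996&1.964&1.950&1.960&2.005&2.097&2.256\\
$h'$&$-0.75$&$-0.69$&$-0.61$&$-0.52$&$-0.40$&$-0.24$&$-0.03$&0.26&0.66&1.22&2.00\\
$\rho$&1.199&1.116&1.046&0.988&0.944&0.914&0.901&0.911&0.952&1.044&1.224\\
$\kappa_1$&0.794&0.838&0.886&0.937&0.993&1.054&1.120&1.193&1.272&1.358&1.453\\
$\kappa_2$&0.529&0.551&0.574&0.599&0.626&0.654&0.684&0.717&0.751&0.789&0.829\\\hline
(N4), left side&0&0.10&0.18&0.24&0.26&0.24&0.17&0.18&0.21&0.27&0.35\\
(N5), $d=1$&0.22&0.18&0.15&0.14&0.14&0.15&0.17&0.20&0.22&0.22&0.15\\
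(N5), $d=2$&0.42&0.38&0.35&0.32&0.30&0.28&0.27&0.26&0.25&0.23&0.17\\
(N5), $d=3$&0.58&0.52&0.47&0.43&0.39&0.35&0.31&0.28&0.24&0.19&0.12\\
(N6), ratio&0.70&0.73&0.79&0.85&0.92&1.01&1.17&1.40&1.66&1.96&2.28\\
$A-B(1+\bar z)$&$\infty$&7.6&2.85&1.44&0.82&0.55&0.47&0.53&0.76&1.15&1.00\\
$\mu$&0.76&0.73&0.71&0.70&0.72&0.78&0.89&1.12&1.57&2.45&2.62\\
$\rho'^2/\mu$&1.07&0.81&0.58&0.37&0.19&0.06&0.00&0.05&0.25&0.66&2.28
\end{tabular}
\medskip
\caption{The row for (N4) must stay below $0.37$. The rows for (N5) show the left side minus the right side. The row for (N6) shows the left side divided by $r\kappa_0$ and must stay below $2.4$.}\label{tab}
\end{table}

\subsection*{The inequalities}
Items (N1), (N4) and (N6) can be read from the table. The ratio $0.37w_2/\rho$ is at most $0.385$.

For (N2), the difference $\int_Ah-H(r)$ is at most $\int_0^1\hup\approx0.0349$, since $h-\hup$ is non-increasing. This settles $r\ge0.36$. For $r\le0.36$, comparing $h$ with $h(r)$ shows that the difference is at most both $r(h(1)-h(r))$ and $\int_{r_1}^1(h-h(r))_+$. The first is below $0.095r$ for $r\le0.09$. The second increases with $r$, and is below $0.008$, $0.016$ and $0.021$ at $r=0.2$, $0.3$ and $0.36$.

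For (N3), note that $\kappa_d'/\kappa_d$ is the mean of $\lambda v$ under the density proportional to $(1-v)^de^{\lambda rv}$. It decreases with $d$, increases with $r$, and lies in $[0.39,0.51]$ for $d=2$. Positivity follows from the values of $\kappa_1$ and $\kappa_2$. The logarithmic derivative in question is
\[
\frac{\kappa_d+\kappa_d'(r-s)}{1+\kappa_d(r-s)} .
\]
It is non-negative, and at most $1$ if $s\le r$. For $s>r$ we need $\kappa_d+(\kappa_d-\kappa_d')(s-r)\le1$. This follows from $\kappa_2\cdot(1+0.61(1.24-r))\le0.96$ and $\kappa_3\cdot(2.24-r)\le0.9$.

For (N5), write
\[
T_d=\lambda(\hmin-0.1)-\kappa_d\big[h+0.8-\lambda(\hmin-0.1)r+\log(1+r\kappa_{d+1})\big].
\]
The bracket is positive even without the logarithm. So $T_d$ increases with $d$, and the three rows in the table suffice.

For (N7), put $z=1/(1+\kappa_1(r-\sigma))$, so that $0<z\le\bar z:=1/(1+\kappa_1(r-1.115))$. Then $K_\sigma=\rho_1\beta z$ and $K_{r\sigma}=\rho_1\beta(Az-Bz^2)$, where
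\[
A=\frac{\beta'}\beta+\frac{\rho_1'}{\rho_1}-\frac{\kappa_1'}{\kappa_1},\qquad B=\kappa_1-\frac{\kappa_1'}{\kappa_1}\in[0.26,0.78].
\]
For $z\le1$ we have $Az-Bz^2\ge z(A-B)$. For $1\le z\le\bar z$ we have $Az-Bz^2\ge A-B$, because $A\ge B(1+\bar z)$ by the table. This is the first claim. Finally, $K_\sigma(1,\sigma)\le5.6$ while $4\rho(1)^2\approx5.99$, and $\int_0^1\rho'^2/\mu\approx0.44$.

\end{document}
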